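\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Iv}{Ivol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\dd}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}

\title[Irregular threefolds and Jacobians]{On irregular threefolds of Kodaira dimension two:\\ a proof by Jacobian determinants}
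\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Liu and P.~Wang proved that an irregular threefold of Kodaira dimension two has Iitaka volume at least $\frac1{100}$, that its $m$-canonical map is the Iitaka fibration once $m\geq 32$, and that neither constant can be improved. We give a short proof of these results, including the description of the extremal threefolds. The main tool is the logarithmic Gauss map attached to four pluricanonical eigenforms on a surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth complex projective variety $X$ of Kodaira dimension $\kappa>0$ is studied through its Iitaka fibration. Two quantitative questions arise: which pluricanonical systems define this fibration, and how slowly can the plurigenera grow? Liu and Wang \cite{LW} answered both for threefolds with $\kappa=2$ that are irregular, meaning that $q(X)=h^1(\OO_X)>0$. The theorems in this introduction are theirs. The purpose of this article is to give a simpler proof.

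\subsection{Effective Iitaka fibration}
On a surface, $|mK|$ defines the Iitaka fibration for $m\geq5$ if $\kappa=2$ \cite{Bom}, and for $m\geq14$ if $\kappa=1$ \cite{KU}. On an irregular threefold of general type, $m\geq5$ suffices \cite{CCCJ}. In Kodaira dimension two the answer is as follows.

\begin{theorem}[{\cite[Theorem 1.2]{LW}}]\label{main:eff}
For a smooth projective irregular threefold $X$ with $\kappa(X)=2$, the system $|mK_X|$ defines the Iitaka fibration whenever $m\geq32$. If the Albanese map factors through the Iitaka fibration, then $m\geq14$ suffices. Neither bound can be lowered.
\end{theorem}

\subsection{The minimal Iitaka volume}
The Iitaka volume of $X$ is
\[
\Iv(X)=\limsup_{m\to\infty}\frac{\kappa!\,h^0(X,mK_X)}{m^\kappa}.
\]

\begin{theorem}[{\cite[Theorem 1.5]{LW}}]\label{main:vol}
A smooth projective irregular threefold $X$ with $\kappa(X)=2$ satisfies $\Iv(X)\geq\frac1{100}$, and this value is attained. If the Albanese map factors through the Iitaka fibration, then $\Iv(X)\geq\frac1{24}$.
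\end{theorem}

The two theorems have the same extremal cases. Put
\[
T_0=\{w^2=x^{10}+y^{10}+z^5\}\subset\Pp(1,1,2,5),\qquad G_0=\mu_{10}\times\mu_{10},
\]
where $G_0$ acts by rescaling $x$ and $y$.

\begin{theorem}[{\cite[Theorem 1.6]{LW}}]\label{main:eq}
For a smooth projective irregular threefold $X$ with $\kappa(X)=2$, each of the following statements implies the others:
\begin{enumerate}
\item $\Iv(X)=\frac1{100}$;
\item $|31K_X|$ fails to define the Iitaka fibration;
\item $h^0(X,31K_X)=1$;
\item $X$ is birational to a diagonal quotient $(T_0\times E)/G_0$, where $G_0$ acts faithfully by translations on an elliptic curve $E$.
\end{enumerate}
\end{theorem}

Most of the difficulty lies in the following statement about surfaces.

\begin{theorem}[{cf.\ \cite[Sections 5 and 6]{LW}}]\label{main:surf}
Let $S$ be a minimal surface of general type with canonical model $T$, and let $G\leq\Aut(S)$ be abelian.
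\begin{enumerate}
\item We have $|G|\leq100K_S^2$, and equality implies $(T,G)\cong(T_0,G_0)$.
\item The ratios of sections in $H^0(S,mK_S)^G$ generate $\C(S)^G$ for $m\geq32$. They also do so for $m=31$ if $|G|<100K_S^2$.
\end{enumerate}
\end{theorem}

\subsection{Sketch of the proof}
In \cite{LW}, the order of $G$ is bounded by slope inequalities and by a theorem of L\"u and Tan \cite{LT} on abelian automorphism groups of fibrations. Birationality then requires finer bounds, and separate arguments for $(K_S^2,p_g)=(1,0)$, $(1,1)$, $(1,2)$ and $(2,3)$. These rest on explicit canonical rings and on the classification of automorphisms of orders two and three of numerical Godeaux surfaces.

We use one construction instead. Three pluricanonical forms have a Jacobian $J$, which is again a pluricanonical form. If $s_0,\dots,s_3$ are eigenvectors for $G$, then the four forms
\[
s_0J(s_1,s_2,s_3),\quad s_1J(s_0,s_2,s_3),\quad s_2J(s_0,s_1,s_3),\quad s_3J(s_0,s_1,s_2)
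\]
have the same degree $b=1+\sum\deg s_i$ and the same character. Their ratios are therefore functions on $S/G$. Since $S$ is not covered by rational curves, we can obtain two algebraically independent functions in this way. B\'ezout's theorem then gives $|G|\leq b^2K_S^2$. The same two functions give the lower bound on degrees of curves that Reider's method requires.

We can take $b\leq10$ unless $S$ is a numerical Godeaux surface. This accounts for both constants: $100=10^2$ and $32=3\cdot10+2$. In the case of equality, the linear relation among the four forms becomes the equation of $T_0$. Numerical Godeaux surfaces have $b=11$, and an Euler number count makes up the difference.

When the Albanese map factors through the Iitaka fibration, we obtain $\frac1{24}$ from a single moving curve, in place of the eventual maps and Harder--Narasimhan slopes of \cite{LW}. For the bound $14$ we keep the method of \cite{LW}, which comes from Chen and Hacon \cite{CH}. Our first example is taken from \cite{LW}, and the second is a variant of theirs.

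The construction has several antecedents. Xiao \cite{X90} bounded abelian groups by finding eigenforms with equal characters, which he did by counting. The four forms above are the coordinates of Kapranov's logarithmic Gauss map \cite{Kap}. Lemma \ref{lem:gauss} is a toric analogue of the theorem of Griffiths and Harris \cite{GH} on Gauss maps in abelian varieties. The operator $J$ is familiar from modular forms \cite{AI}.

The proof of Theorem \ref{main:surf} quotes general results on surfaces: Theorems \ref{thm:classical} and \ref{thm:reider}, the logarithmic Miyaoka--Yau inequality, and the holomorphic Lefschetz formula. It uses no earlier bound on automorphism groups and no description of a canonical ring.

\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\C$. We write $P_m(X)=h^0(X,mK_X)$, and $e(\cdot)$ denotes the topological Euler number. The Albanese map is $a\colon X\to A$. All statements about $X$ are birationally invariant, so we take the Iitaka fibration to be a morphism $f\colon X\to Z$ of smooth projective varieties. The map $a$ factors through $f$ exactly when it contracts the general fiber of $f$.

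A \emph{numerical Godeaux surface} is a minimal surface of general type with $p_g=0$ and $K^2=1$. It has $q=0$, $e=11$, $P_2=2$ and $P_3=4$.

\subsection{Linear systems on surfaces}

\begin{theorem}\label{thm:classical}
Let $S$ be a minimal surface of general type.
\begin{enumerate}
\item (Bombieri, Miyaoka; see \cite[Chapter VII]{BHPV}.) The system $|5K_S|$ is birational. So is $|4K_S|$ if $K_S^2\geq2$, and so is $|3K_S|$ if $p_g\leq1$.
\item (Xiao \cite{X85}; see also \cite{CV}.) The bicanonical map is generically finite unless $S$ is a numerical Godeaux surface.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.1]{Lan}; see \cite[Section 2.1]{CCCJ}}]\label{thm:reider}
Let $L$ be a nef $\Q$-divisor on a smooth projective surface $Y$ with $L^2>8$. Suppose that every irreducible curve $\Gamma$ meeting a fixed dense open set satisfies
\[
L\cdot\Gamma>c(L^2),\qquad\text{where}\quad c(\beta)=\frac4{1+\sqrt{1-8/\beta}}.
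\]
Then $|K_Y+\lceil L\rceil|$ is birational.
\end{theorem}

\subsection{Euler numbers of open surfaces}
Let $(V,\Delta)$ be a projective log canonical surface with $\Delta$ reduced and $K_V+\Delta$ ample. The logarithmic Miyaoka--Yau inequality (\cite{KNS}, \cite[Chapter 10]{FA}) gives
\begin{equation}\label{eq:bmy}
0<(K_V+\Delta)^2\leq3e_{\mathrm{orb}}(V\setminus\Delta)\leq3e(V\setminus\Delta).
\end{equation}

\begin{lemma}\label{lem:euler}
If $D$ is the support of a pluricanonical divisor on a minimal surface $S$ of general type, then $e(S\setminus D)>0$.
\end{lemma}

\begin{proof}
Take a log resolution $\rho\colon S'\to S$ that is an isomorphism over $S\setminus D$, and let $D'$ be the reduced preimage of $D$. Then $K_{S'}+D'-\rho^*K_S$ is effective and supported on $D'$. So the positive part of $K_{S'}+D'$ is $\rho^*K_S+\Theta$, with $\Theta\geq0$ supported on $D'$.

The map to the log canonical model $(V,\Delta)$ contracts the curves orthogonal to this positive part. Apart from components of $D'$, these are exactly the $(-2)$-curves contained in $S\setminus D$. Since $D'$ is the support of a nef and big divisor, it is connected and is not contracted to a point. Hence $V\setminus\Delta$ is $S\setminus D$ with its $(-2)$-curves contracted. By \eqref{eq:bmy}, $e(S\setminus D)\geq e(V\setminus\Delta)>0$.
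\end{proof}

\subsection{Sheaves on abelian varieties}
A coherent sheaf $\FF$ on $A$ is \emph{IT$_0$} if $H^i(\FF\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\Pic^0(A)$.

\begin{theorem}\label{thm:it}
\leavevmode
\begin{enumerate}
\item (\cite[Theorem D]{LPS}.) If $a$ factors through the Iitaka fibration, then $a_*\omega_X^{\otimes m}$ is IT$_0$ for all $m\geq2$.
\item (\cite[Proposition 2.13]{PP}.) If $\FF$ is IT$_0$ and $\FF\to\C_p$ is a surjection onto the skyscraper sheaf at a point, then $H^0(\FF\otimes\alpha)\to\C$ is nonzero for general $\alpha\in\Pic^0(A)$.
\end{enumerate}
\end{theorem}

\section{The structure of $n$-folds of Kodaira dimension $n-1$}

\subsection{Translation quotients}
A \emph{translation quotient} is a diagonal quotient $(V\times E)/G$. Here $V$ is a smooth minimal curve or surface of general type, $E$ is an elliptic curve, and $G$ is a finite group of translations of $E$ acting faithfully on $V$. The next result is a special case of \cite[Theorem 4.4]{CCH}. We prove it directly.

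\begin{proposition}\label{prop:structure}
Let $X$ be smooth and projective of dimension $n\in\{2,3\}$, with $\kappa(X)=n-1$. If $a$ does not factor through $f$, then $X$ is birational to a translation quotient.
\end{proposition}

\begin{proof}
The general fibers of $f$ are elliptic curves. They map onto translates of a single elliptic subgroup of $A$, because $A$ has only countably many such subgroups. Let $E_0$ be the quotient of $A$ by a complementary abelian subvariety. The map $X\to E_0$ is surjective on fundamental groups and is \'etale on a general fiber $X_z$.

The image of $\pi_1(X_z)$ in $\pi_1(E_0)$ does not depend on the general point $z$. It defines an isogeny $E\to E_0$, whose kernel we call $G$. Then $X'=X\times_{E_0}E$ is a connected \'etale $G$-cover of $X$. The preimage of $X_z$ consists of $|G|$ disjoint curves, which $G$ permutes simply transitively, and each of them maps isomorphically onto $E$.

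Let $X'\to Z'\to Z$ be the Stein factorization. By the previous paragraph, $G$ acts faithfully on $Z'$, and $X'\to Z'\times E$ is equivariant and birational. Since $\kappa(Z')=\kappa(X')=n-1$, we may take for $V$ the minimal model of $Z'$.
\end{proof}

Let $S,T,G$ be as in Theorem \ref{main:surf}, and let $\pi\colon T\to T/G$ be the quotient map. Fix a nonzero $G$-invariant rational $2$-form $\omega$. Then
\begin{equation}\label{eq:P}
\dv_T\omega=\pi^*P,\qquad P^2=K_S^2/|G|,
\end{equation}
for an ample $\Q$-divisor $P$ on $T/G$, and $H^0(S,mK_S)^G=H^0(T/G,\lfloor mP\rfloor)$.

\begin{lemma}\label{lem:dictionary}
Let $X=(S\times E)/G$ be a translation quotient of dimension three. Then $H^0(X,mK_X)=H^0(S,mK_S)^G$, the Iitaka fibration is $X\to T/G$, and $\Iv(X)=K_S^2/|G|$.
\end{lemma}

\begin{proof}
The action on $S\times E$ is free and fixes the holomorphic $1$-form of $E$. This gives the first assertion, and the others follow from \eqref{eq:P}.
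\end{proof}

\subsection{Surfaces of Kodaira dimension one}
For a smooth projective variety $F$, put $N(F)=\{m\geq2: P_m(F)>0\}$. This set is closed under addition. The following computation is of the kind made in \cite{KU,CL} and \cite[Section 2.5]{LW}.

\begin{lemma}\label{lem:elliptic}
Let $F$ be a smooth projective surface with $\kappa(F)=1$. Then $\Iv(F)\geq\frac16$ and $4\in N(F)$. Moreover, every $r\geq14$ can be written as $m+n+t$, with $m,n,t\in N(F)$, so that $|(m+n)K_F|$ defines the Iitaka fibration.
\end{lemma}

\begin{proof}
Assume that $F$ is minimal. Let $g$ be the genus of the base of its elliptic fibration, let $n_i\geq2$ be the multiplicities of the multiple fibers, and put $\chi=\chi(\OO_F)\geq0$. By Kodaira's formula, $H^0(mK_F)$ is the space of sections of a divisor of degree $\delta_m$ on the base, where
\[
\delta_m=m(2g-2+\chi)+\sum\Big\lfloor m\Big(1-\frac1{n_i}\Big)\Big\rfloor,\qquad
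\Iv(F)=2g-2+\chi+\sum\Big(1-\frac1{n_i}\Big)>0.
\]
If $g\geq1$, then $\Iv(F)\geq\frac12$ and $\delta_m\geq2g-2+\lfloor m/2\rfloor$. So $N(F)$ contains every $m\geq2$, and $\delta_6\geq2g+1$. Take $(m,n,t)=(2,4,r-6)$.

Now let $g=0$. Append $\chi$ entries $\infty$ to the tuple $(n_i)$ and sort it increasingly. Then $\Iv(F)=-2+\sum(1-1/n_i)$, and similarly for $\delta_m$. Neither quantity decreases when an entry is enlarged or added. We claim that the tuple dominates a row of the following table.
\[
\begin{array}{cccc}
\toprule
(n_i)&\Iv&\text{some $m$ with }\delta_m\geq0&\text{some $m$ with }\delta_m\geq1\\
\midrule
(2,2,2,2,2)&1/2&2,\,9&6\\
(2,2,2,3)&1/6&2,\,9&6\\
(2,3,\infty)&1/6&2,\,9&6\\
(3,4,4)&1/6&3,\,4&8\\
(2,5,10)&1/5&4,\,5,\,6,\,7&8\\
(2,6,6)&1/6&4,\,5,\,6&10,\,11\\
\bottomrule
\end{array}
\]
Since $\Iv(F)>0$, the claim is clear unless the tuple consists of three finite entries. In that case $\chi=0$, so $q(F)>0$, and $F$ is a translation quotient $(C\times E)/G$ by Proposition \ref{prop:structure}. The $n_i$ are the orders of the three local monodromies of the abelian cover $C\to\Pp^1$. These monodromies have product $1$, so each $n_i$ divides the least common multiple of the other two. Together with $\sum1/n_i<1$, this forces $n_2\geq4$. If $n_1=2$, it forces either $(n_2,n_3)=(5,10)$ or $n_2\geq6$. The claim follows.

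In the first three rows $N(F)$ contains every $t\geq8$, and we take $(m,n,t)=(2,4,r-6)$. In the next two it contains every $t\geq6$, and we take $(4,4,r-8)$. In the last it contains every $t\geq4$ except possibly $7$. There we take $(4,6,r-10)$ if $r\neq17$, and $(5,6,6)$ if $r=17$.
\end{proof}

\section{The Albanese-factoring case}

Throughout this section, $X$ is a smooth projective irregular threefold with $\kappa(X)=2$, and $a$ factors through $f$. Thus $\Pic^0(A)=\Pic^0(Z)=\Pic^0(X)$.

Let $F$ be a component of a general fiber of $a$. Either $F$ is an elliptic curve or, by easy addition, it is a surface with $\kappa(F)=1$ whose Iitaka fibration is $f|_F$. For $k\in N(F)$, the sheaf $\FF_k=a_*\omega_X^{\otimes k}$ is IT$_0$, and evaluation at a general point $x\in X$ gives a surjection $\mathrm{ev}_x\colon\FF_k\to\C_{a(x)}$. By Theorem \ref{thm:it},
\begin{equation}\label{eq:free}
x\text{ is not a base point of }|kK_X+\alpha|\text{ for general }\alpha\in\Pic^0(A).
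\end{equation}

\subsection{The Iitaka volume}

\begin{theorem}\label{thm:24}
We have $\Iv(X)\geq\frac1{24}$.
\end{theorem}

\begin{proof}
Let $X_{\min}$ be a minimal model of $X$. Its canonical divisor is semiample \cite{FA}. After blowing up $X$ and $Z$, we have a morphism $\psi\colon X\to X_{\min}$ with $\psi^*K_{X_{\min}}\sim_\Q f^*H$, where $H$ is nef and big and $H^2=\Iv(X)$.

Since $4\in N(F)$, the system $|4K_X+\alpha|$ has a member for general $\alpha$. This member has the form $f^*\Delta_\alpha+4K_{X/X_{\min}}$, where $\Delta_\alpha\sim_\Q4H+\alpha$ is an effective $\Q$-divisor. Outside a finite set of curves independent of $\alpha$, the coefficients of $\Delta_\alpha$ are integers.

The $\Delta_\alpha$ represent uncountably many classes in $\Pic(Z)\otimes\Q$, while the N\'eron--Severi group is countable. So there are uncountably many irreducible curves $\Gamma$, all numerically equivalent but pairwise linearly inequivalent, each satisfying $\Gamma\leq\Delta_\alpha$ for some $\alpha$. In particular, $\Gamma$ is nef and $4H^2\geq H\cdot\Gamma$. It suffices to show that $H\cdot\Gamma\geq\frac16$.

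If $\Gamma^2>0$, then $4H\cdot\Gamma\geq\Gamma^2\geq1$. If $\Gamma^2=0$, the curves are pairwise disjoint. Uncountably many of them lie in one irreducible algebraic family, so they are fibers of a fibration $Z\to B$. They are linearly inequivalent, so $g(B)>0$. As $X_{\min}$ has rational singularities, $X_{\min}\dashrightarrow B$ is a morphism. Its general fiber is a smooth surface of Kodaira dimension one and Iitaka volume $H\cdot\Gamma$. Lemma \ref{lem:elliptic} completes the proof.
\end{proof}

\subsection{The effective Iitaka fibration}

\begin{theorem}\label{thm:14}
The system $|rK_X|$ defines the Iitaka fibration for every $r\geq14$.
\end{theorem}

\begin{proof}
We follow \cite{CH} and \cite[Section 4.2]{LW}. If $F$ is a surface, write $r=m+n+t$ as in Lemma \ref{lem:elliptic}. If $F$ is a curve, take $(m,n,t)=(2,2,r-4)$. In both cases the relative map $X\dashrightarrow\Pp(\FF_{m+n})$ is birationally equivalent to $f$. Let $x,x'$ lie in a sufficiently small dense open subset of $X$, with $f(x)\neq f(x')$. Then $\mathrm{ev}_{x'}$ is nonzero on
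\[
\mathcal K=\ker(\mathrm{ev}_x\colon\FF_{m+n}\to\C_{a(x)}).
\]

Given any $\beta\in\Pic^0(A)$, apply \eqref{eq:free} to $|mK_X+\alpha|$ and $|nK_X+\beta-\alpha|$ with $\alpha$ general. This shows that $x$ is not a base point of $|(m+n)K_X+\beta|$. By the long exact cohomology sequence, $\mathcal K$ is IT$_0$.

Theorem \ref{thm:it}(2) now gives, for general $\alpha$, a member of $|(m+n)K_X+\alpha|$ that contains $x$ but not $x'$. Adding a member of $|tK_X-\alpha|$ that avoids $x'$, we see that $|rK_X|$ separates $x$ and $x'$. The $r$-canonical map is constant on the general fibers of $f$, so it is birationally equivalent to $f$.
\end{proof}

\section{On the order of abelian automorphism groups}\label{sec:order}

In this section we prove Theorem \ref{main:surf}(1). Let $S,T,G$ be as in that theorem. An \emph{eigenform of degree $d\geq1$} is a nonzero eigenvector of $G$ in $H^0(S,dK_S)=H^0(T,dK_T)$. Since $G$ is finite and abelian, this space has a basis of eigenforms.

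\subsection{The logarithmic Gauss map}
Let $x_1,x_2,x_3$ be pluricanonical forms of degrees $d_1,d_2,d_3$. In local coordinates write $x_i=h_i\,(\dd z_1\wedge\dd z_2)^{d_i}$, and define
\[
J(x_1,x_2,x_3)=\det\Big(d_ih_i,\ \frac{\partial h_i}{\partial z_1},\ \frac{\partial h_i}{\partial z_2}\Big)_{i=1,2,3}\,(\dd z_1\wedge\dd z_2)^{d_1+d_2+d_3+1}.
\]
A change of coordinates multiplies $h_i$ by the $d_i$-th power of a common unit. The derivatives of that unit only add multiples of the first column to the other two. Hence $J(x_1,x_2,x_3)$ is a global form of degree $d_1+d_2+d_3+1$, and its formation commutes with automorphisms. If the $x_i$ are eigenforms, then $G$ acts on it by the product of their characters.

Fix algebraically independent eigenforms $x_1,x_2,x_3$. Put $J=J(x_1,x_2,x_3)$, and put $u_i=x_i^{d_3}/x_3^{d_i}$ for $i=1,2$. Then $J\neq0$, because
\[
d_3J=x_1x_2x_3\,\dlog u_1\wedge\dlog u_2.
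\]
Fix also $d$ such that $|dK_S|$ is birational, and set
\[
b=1+d_1+d_2+d_3+d.
\]
For an eigenform $y$ of degree $d$, let $J_i(y)$ be the Jacobian in which $x_i$ is replaced by $y$, and put
\[
\varphi_i(y)=\frac{x_iJ_i(y)}{yJ},\qquad i=1,2,3.
\]
The numerator and the denominator have degree $b$ and transform by the same character. Thus $\varphi_i(y)\in\C(S)^G$. Cramer's rule gives
\begin{align}
d&=d_1\varphi_1(y)+d_2\varphi_2(y)+d_3\varphi_3(y),\label{eq:linear}\\
\dlog(y^{d_3}/x_3^{d})&=\varphi_1(y)\dlog u_1+\varphi_2(y)\dlog u_2.\label{eq:dlog}
\end{align}

\begin{lemma}\label{lem:gauss}
Among the functions $\varphi_i(y)$, as $i$ and $y$ vary, there are two that are algebraically independent.
\end{lemma}

\begin{proof}
Suppose not. If all these functions are constant, put $t=u_1$. Otherwise, by \eqref{eq:linear}, we can choose $y_0$ and a nonconstant $t\in\{\varphi_1(y_0),\varphi_2(y_0)\}$. Let $\Gamma$ be the normalization of a component of a general level curve of $t$. Every $\varphi_i(y)$ is algebraic over $\C(t)$, so both it and its derivative $\varphi_i'(y)$ with respect to $t$ are constant on $\Gamma$.

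The restrictions of $\dlog u_1$ and $\dlog u_2$ to $\Gamma$ are linearly dependent over $\C$. This is clear if $t=u_1$. In the other case, differentiating \eqref{eq:dlog} gives
\[
\dd t\wedge\big(\varphi_1'(y_0)\dlog u_1+\varphi_2'(y_0)\dlog u_2\big)=0,
\]
and one of the two coefficients equals $1$.

Let $y,y'$ run through a basis of eigenforms of degree $d$. By \eqref{eq:dlog}, the forms $\dlog(y/y')|_\Gamma$ all lie in one complex line. Taking residues, we find that the divisors of the functions $y/y'$ on $\Gamma$ are proportional. So these functions generate a cyclic subgroup of $\C(\Gamma)^*/\C^*$, say with generator $h$. They also generate the field $\C(\Gamma)$, because $|dK_S|$ is birational. Hence $\C(\Gamma)=\C(h)$. Thus $S$ is covered by rational curves, which is impossible.
\end{proof}

\begin{proposition}\label{prop:bezout}
Let $\varphi_i(y)$ and $\varphi_j(y')$ be algebraically independent.
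\begin{enumerate}
\item We have $|G|\leq b^2K_S^2$. If equality holds, then the four forms $x_iJ_i(y)$, $yJ$, $x_jJ_j(y')$, $y'J$ have no common zero on $T$.
\item With $P$ as in \eqref{eq:P}, every irreducible curve $\Gamma\subset T/G$ meeting a suitable dense open set satisfies $P\cdot\Gamma\geq1/b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first two forms span a pencil in $|bK_T|$, and so do the last two. Let $M,M'$ be general members of their moving parts. These are nef divisors without common components on the $\Q$-factorial surface $T$. Their intersection contains a general fiber of $(\varphi_i(y),\varphi_j(y'))$, hence a free $G$-orbit of smooth points. Therefore
\[
|G|\leq M\cdot M'\leq b^2K_T^2.
\]
Suppose that equality holds. Since $K_T$ is ample, neither pencil has a fixed part. A common zero of the four forms would then be a further point of $M\cap M'$, and the first inequality would be strict.

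(2) Take an open set that avoids the image of $\{yy'J=0\}$ and on which $(\varphi_i(y),\varphi_j(y'))$ has finite fibers. One of the two functions is nonconstant on $\Gamma$. Let $\Gamma'$ be a component of $\pi^{-1}(\Gamma)$, of degree $k$ over $\Gamma$. On $\Gamma'$ this function has degree at least $k$, and it is a ratio of two sections of $bK_T$. Hence $k\leq bK_T\cdot\Gamma'=bk\,(P\cdot\Gamma)$.
\end{proof}

From now on we choose the degrees according to the following table.
\begin{equation}\label{eq:table}
\begin{array}{lccc}
\toprule
S&(d_1,d_2,d_3)&d&b\\
\midrule
p_g\geq2,\ K_S^2\geq2&(1,1,2)&4&9\\
p_g=1&(1,2,2)&3&9\\
p_g\geq2,\ K_S^2=1&(1,1,2)&5&10\\
p_g=0,\ K_S^2\geq2&(2,2,2)&3&10\\
p_g=0,\ K_S^2=1&(2,2,3)&3&11\\
\bottomrule
\end{array}
\end{equation}
These choices are possible. By Theorem \ref{thm:classical}, in each row $|dK_S|$ is birational and $|d_3K_S|$ is generically finite. Choose the eigenforms of degree less than $d_3$ to be linearly independent. There are at most two of them and they have the same degree, so they are algebraically independent. Complete them to an algebraically independent triple from a basis of eigenforms of degree $d_3$.

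\subsection{On numerical Godeaux surfaces}
Only the last row of \eqref{eq:table} needs a better bound.

\begin{proposition}\label{prop:godeaux}
If $S$ is a numerical Godeaux surface, then $|G|\leq74$.
\end{proposition}

\begin{proof}
We already know that $|G|\leq121$. Let $y_0,\dots,y_3$ be a basis of eigenforms of degree $3$. As $|3K_S|$ is birational, $G$ embeds in the diagonal torus of $\mathrm{PGL}_4$. Let $I_j\leq G$ be the subgroup on which the three forms $y_i$, $i\neq j$, have the same character.

\emph{Step 1: no $I_j$ contains an involution.} The computation is the one behind \cite[Proposition 4.5]{CCM}. Let $\sigma$ be an involution with $k$ isolated fixed points and fixed curve $R$. The holomorphic Lefschetz formula \cite{AS} reads
\[
\sum_i(-1)^i\tr\big(\sigma\mid H^i(S,nK_S)\big)=\frac{k+(-1)^n(2n-1)K_S\cdot R}4.
\]
For $n=0$ it gives $k=4+K_S\cdot R$. The traces on $H^0(2K_S)$ and $H^0(3K_S)$ are therefore $1+K_S\cdot R$ and $1-K_S\cdot R$. The first is positive and $P_2=2$, so it equals $2$. Hence the second is $0$. An involution in $I_j$ would have trace $\pm2$ on $H^0(3K_S)$.

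\emph{Step 2: some $I_j$ is trivial.} Otherwise choose in each $I_j$ an element of prime order $p_j$. Each $p_j$ is odd by Step 1. Any three of these elements rescale distinct coordinates of an affine chart of $\Pp^3$, so they generate a direct product.

If no prime occurs three times among the $p_j$, then $|G|\geq p_0p_1p_2p_3\geq3^2\cdot5^2>121$. So $G$ contains some $(\Z/p)^3$, and $p=3$ because $5^3>121$. Since $e(S)=11$ is prime to $3$, this subgroup has a fixed point. It acts faithfully on the tangent plane there. This is impossible, as a finite abelian subgroup of $\mathrm{GL}_2(\C)$ is generated by two elements.

\emph{Step 3: the count.} Say $I_0$ is trivial. Then $G$ acts freely on $U=\{y_1y_2y_3\neq0\}\subset S$, so $|G|$ divides $e(U)$. By Lemma \ref{lem:euler}, $|G|\leq e(U)$.

For $j=1,2,3$, let $C_j$ be the reduced curve formed by the components of $\dv y_j$ that do not occur in any $\dv y_i$ with $1\leq i<j$. Then $K_S\cdot C_j\leq3$, and $C_j^2\leq9$ by the Hodge index theorem. Adjunction gives $-e(C_j)\leq(K_S+C_j)\cdot C_j\leq12$. Also, $C_j$ meets each earlier $\dv y_i$ in at most $3K_S\cdot C_j\leq9$ points. Removing $C_1,C_2,C_3$ from $S$ in turn, we obtain
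\[
e(U)\leq11+12+(12+9)+(12+18)=74.\qedhere
\]
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem \ref{main:surf}(1)]
The inequality follows from Lemma \ref{lem:gauss}, Propositions \ref{prop:bezout} and \ref{prop:godeaux}, and \eqref{eq:table}. Assume that $|G|=100K_S^2$. Then $b=10$.

We claim that $\varphi_1(y)$ and $\varphi_2(y)$ are algebraically independent for a single $y$. Suppose not. By \eqref{eq:linear}, for each $y$ the three functions $\varphi_i(y)$ then generate a field of transcendence degree at most one. Moreover, if one of them is nonconstant, then at least two are. Take an independent pair $\varphi_i(y),\varphi_j(y')$. Two subsets of $\{1,2,3\}$ of size at least two must meet, so for some $k$ both $\varphi_k(y)$ and $\varphi_k(y')$ are nonconstant. These two functions are again independent. But their numerators and denominators all vanish on $\{x_k=J=0\}\subset T$, which is nonempty because $K_T$ is ample. This contradicts Proposition \ref{prop:bezout}(1).

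Fix $y$ as in the claim, and put $\sigma_0=yJ$ and $\sigma_i=x_iJ_i(y)$. By Proposition \ref{prop:bezout}(1),
\[
\gamma=[\sigma_0:\sigma_1:\sigma_2]\colon T\longrightarrow\Pp^2
\]
is a morphism. It is finite, $G$-invariant and of degree $100K_S^2=|G|$, so it is the quotient by $G$. Equation \eqref{eq:linear} reads
\begin{equation}\label{eq:fermat}
d\cdot\sigma_0=d_1\sigma_1+d_2\sigma_2+d_3\sigma_3.
\end{equation}
Thus each of the four divisors $\dv\sigma_i$ on $T$ is the pullback of a line, and $G$ permutes its components transitively. The divisors $\dv y\leq\dv\sigma_0$ and $\dv x_i\leq\dv\sigma_i$ are $G$-invariant. Comparing degrees, we get
\[
\dv y=\frac d{10}\dv\sigma_0,\qquad\dv x_i=\frac{d_i}{10}\dv\sigma_i.
\]

In the fourth row of \eqref{eq:table} we have $d=3$, so $\sigma_0/y^3$ is a nonzero regular canonical form. This contradicts $p_g=0$. Hence we are in the third row. There $K_S^2=1$, and $\sigma_0,\sigma_1,\sigma_2,\sigma_3$ are nonzero constant multiples of $y^2,x_1^{10},x_2^{10},x_3^5$. After rescaling, \eqref{eq:fermat} becomes
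\[
y^2=x_1^{10}+x_2^{10}+x_3^5.
\]
So $\gamma$ factors through the quotient map $T_0\to T_0/G_0=\Pp^2$, which also has degree $100$. The finite birational morphism $T\to T_0$ is an isomorphism, since $T_0$ is normal. It identifies the Galois groups $G$ and $G_0$.
\end{proof}

\section{On invariant pluricanonical systems}

As in \cite[Section 6]{LW}, we apply Theorem \ref{thm:reider} on a resolution of the quotient. Section \ref{sec:order} has already supplied both of its hypotheses.

\begin{proof}[Proof of Theorem \ref{main:surf}(2)]
Put $t=m-1\geq30$. Let $Y\to T/G$ be a resolution, and let $L$ be the pullback of $tP$. By \eqref{eq:P} and Proposition \ref{prop:bezout}(2),
\[
L^2=\frac{t^2K_S^2}{|G|},\qquad L\cdot\Gamma\geq\frac tb
\]
for every irreducible curve $\Gamma$ meeting a suitable dense open set. The function $c$ of Theorem \ref{thm:reider} is strictly decreasing.

If $b\leq10$, then $L\cdot\Gamma\geq3=c(9)$. By Theorem \ref{main:surf}(1), we have $L^2>9$ unless $t=30$ and $|G|=100K_S^2$, which is the excluded case. If $b=11$, then $L^2\geq\frac{900}{74}>12$ by Proposition \ref{prop:godeaux}, and $L\cdot\Gamma\geq\frac{30}{11}>6-2\sqrt3=c(12)$. In both cases $|K_Y+\lceil L\rceil|$ is birational.

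A section of this system is a rational $2$-form $\theta$ with $\dv\theta+\lceil L\rceil\geq0$. It remains to check that the invariant $m$-canonical form $\pi^*\theta\cdot\omega^t$ is regular on $T$. Let $R\subset T$ be a prime divisor, with ramification index $\nu$ over its image $R_0$, and let $p$ be the coefficient of $R_0$ in $P$. Then
\[
\ord_R(\pi^*\theta\cdot\omega^t)=\nu\,(\ord_{R_0}\theta+1+tp)-1>-1.
\]
This order is an integer, so it is nonnegative.
\end{proof}

\section{Examples}

\subsection{Sharpness of $1/100$ and $32$}

\begin{example}[{\cite[Section 7.1]{LW}}]\label{ex:32}
The surface $T_0$ is smooth, with $K_{T_0}=\OO(1)$ and $K_{T_0}^2=1$. Identify $G_0$ with the $10$-torsion of an elliptic curve $E$, and put $X=(T_0\times E)/G_0$. This threefold maps onto $E/G_0$, so it is irregular. By Lemma \ref{lem:dictionary}, $\kappa(X)=2$ and $\Iv(X)=\frac1{100}$.

The element $(\lambda,\lambda')\in G_0$ multiplies the residue form that identifies $\OO(1)$ with $K_{T_0}$ by $\lambda\lambda'$. Hence $H^0(X,mK_X)$ has a basis indexed by the monomials $x^iy^jz^kw^l$ with
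\[
i+j+2k+5l=m,\qquad l\leq1,\qquad i\equiv j\equiv-m\pmod{10}.
\]
For $m=31$ the only such monomial is $x^9y^9z^4w$. Thus $P_{31}(X)=1$.
\end{example}

\subsection{Sharpness of $14$}

\begin{example}[{cf.\ \cite[Section 7.2]{LW}}]\label{ex:14}
Let $G=\mu_6\times\mu_2$ act on the genus two curve $C\colon y^2=x^6-1$ by rescaling $x$ and $y$. The quotient is $\Pp^1$, with branch indices $(2,6,6)$. Take any non-isotrivial elliptic surface $W\to B$ with a section. After a finite base change, we may assume that $g(B)\geq2$ and that $G$ acts faithfully on $W$ by translation by torsion sections. Let $X$ be a smooth projective model of $(C\times W)/G$. It is irregular, since it maps onto $B$.

A general fiber $F$ of $X\to B$ is birational to a translation quotient $(C\times W_s)/G$. So $\kappa(F)=1$, and $\kappa(X)\geq\kappa(F)+\kappa(B)=2$ by subadditivity over curves \cite{Kaw}. Hence $\kappa(X)=2$, and the elliptic fibration $X\dashrightarrow\Pp^1\times B$ is the Iitaka fibration. It is not isotrivial, so the Albanese map factors through it by Proposition \ref{prop:structure}.

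In the notation of Lemma \ref{lem:elliptic}, $F$ has $\delta_{13}=-26+6+10+10=0$, that is, $P_{13}(F)=1$. Therefore $|13K_X|$ cannot separate the elliptic curves in $F$, and it does not define the Iitaka fibration.
\end{example}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{main:eff} and \ref{main:vol}]
If the Albanese map factors through the Iitaka fibration, apply Theorems \ref{thm:24} and \ref{thm:14}. Otherwise $X$ is birational to a translation quotient $(S\times E)/G$ by Proposition \ref{prop:structure}. The group $G$ is abelian, so Lemma \ref{lem:dictionary} and Theorem \ref{main:surf} give the bounds $\frac1{100}$ and $32$. Examples \ref{ex:32} and \ref{ex:14} show that $\frac1{100}$, $32$ and $14$ are optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:eq}]
By Example \ref{ex:32}, (4) implies (1) and (3). Clearly (3) implies (2). Assume (1) or (2). By Theorems \ref{thm:24} and \ref{thm:14}, the Albanese map does not factor through the Iitaka fibration, so $X$ is birational to a translation quotient $(S\times E)/G$. Lemma \ref{lem:dictionary} and Theorem \ref{main:surf}(2) force $|G|=100K_S^2$. Then Theorem \ref{main:surf}(1) gives (4).
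\end{proof}

\begin{remark}
In \cite[Theorem 1.7]{LW}, the abelian group $G$ acts faithfully on both $T$ and $E$, but not necessarily by translations. The action on $T\times E$ is assumed to be free in codimension one, with canonical quotient. The first assertion of Lemma \ref{lem:dictionary} then holds for $m$ divisible by $12$. So the bound $\Iv(X)\geq\frac1{100}$ of that theorem also follows from Theorem \ref{main:surf}(1).
\end{remark}

\begin{thebibliography}{CCCJ21}

\bibitem[AI05]{AI} H.~Aoki and T.~Ibukiyama, \emph{Simple graded rings of Siegel modular forms, differential operators and Borcherds products}, Internat. J. Math. 16 (2005).

\bibitem[AS68]{AS} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic operators: III}, Ann. of Math. 87 (1968).

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

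\bibitem[Bom73]{Bom} E.~Bombieri, \emph{Canonical models of surfaces of general type}, Publ. Math. IH\'ES 42 (1973).

\bibitem[CCM07]{CCM} A.~Calabri, C.~Ciliberto and M.~Mendes Lopes, \emph{Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[CL19]{CL} F.~Catanese and B.~Li, \emph{Enriques' classification in characteristic $p>0$: the $P_{12}$-theorem}, Nagoya Math. J. 235 (2019).

\bibitem[CCCJ21]{CCCJ} J.-J.~Chen, J.~A.~Chen, M.~Chen and Z.~Jiang, \emph{On quint-canonical birationality of irregular threefolds}, Proc. Lond. Math. Soc. 122 (2021); arXiv:1904.02053.

\bibitem[CCH25]{CCH} N.~Chen, B.~Church and F.~Hao, \emph{Nowhere vanishing holomorphic one-forms and fibrations over abelian varieties}, 2025.

\bibitem[CH07]{CH} J.~A.~Chen and C.~D.~Hacon, \emph{Pluricanonical systems on irregular 3-folds of general type}, Math. Z. 255 (2007).

\bibitem[CV05]{CV} M.~Chen and E.~Viehweg, \emph{Bicanonical and adjoint linear systems on surfaces of general type}, Pacific J. Math. 219 (2005).

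\bibitem[GH79]{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[Kap91]{Kap} M.~M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991).

\bibitem[KU85]{KU} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985).

\bibitem[Kaw82]{Kaw} Y.~Kawamata, \emph{Kodaira dimension of algebraic fiber spaces over curves}, Invent. Math. 66 (1982).

\bibitem[KNS89]{KNS} R.~Kobayashi, S.~Nakamura and F.~Sakai, \emph{A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A 65 (1989).

\bibitem[Kol92]{FA} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[Lan01]{Lan} A.~Langer, \emph{Adjoint linear systems on normal log surfaces}, Compositio Math. 129 (2001).

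\bibitem[LW26]{LW} Z.~Liu and P.~Wang, \emph{On irregular threefolds of Kodaira dimension two}, arXiv:2610.34955.

\bibitem[LPS20]{LPS} L.~Lombardi, M.~Popa and C.~Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. 22 (2020); arXiv:1705.01975.

\bibitem[LT25]{LT} X.~L\"u and S.-L.~Tan, preprint on the sharp bound for abelian automorphism groups of surfaces of general type, 2025, as cited in \cite{LW}.

\bibitem[PP03]{PP} G.~Pareschi and M.~Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Xia85]{X85} G.~Xiao, \emph{Finitude de l'application bicanonique des surfaces de type g\'en\'eral}, Bull. Soc. Math. France 113 (1985).

\bibitem[Xia90]{X90} G.~Xiao, \emph{On abelian automorphism group of a surface of general type}, Invent. Math. 102 (1990).

\end{thebibliography}
\end{document}
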